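\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp nullity bounds for isometric immersions of warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\small
We determine the optimal bound on the $s$-nullities under which an isometric
immersion of an $n$-dimensional warped product into a space form is a warped
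product of isometric immersions. The bound is $\nu_s<n-s-1$, and it becomes
$\nu_s<n-s$ for Riemannian products in Euclidean space.}
\end{abstract}

When does an isometric immersion of a product manifold decompose into
immersions of the factors? Moore \cite{M1} proved that a Riemannian product in
Euclidean space always decomposes if the codimension is the number of factors
and no factor has a flat open subset. Further results under assumptions on the
codimension and the curvature were obtained for warped products in \cite{DT1}
and for conformal immersions in \cite{GM}. In larger codimension there is an
obstruction, since a product of immersions may be followed by an isometric
bending of the ambient space.

Dajczer and Vlachos \cite{DV} ruled this out by means of the $s$-nullities
$\nu_s$ of do Carmo and Dajczer \cite{CD}. They showed that an isometric
immersion $f\colon M^n\to\Q_c^{n+p}$ of a Riemannian product, or of a warped
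product with pairwise linearly independent warping functions, decomposes if
$$
2p<n\quad\mbox{and}\quad\nu_s<n-2s\quad\mbox{for all}\quad 1\le s\le p.
$$
To our knowledge, this has remained the best result of its kind. However,
composing with an isometric immersion $\R^N\to\R^{N+s}$ only forces
$\nu_s\ge n-s$, which leaves a gap of a factor of two.

In this paper, we close that gap. We prove that $\nu_s<n-s$ suffices for
Riemannian products in Euclidean space (Theorem \ref{product}). We also prove
that $\nu_s<n-s-1$ suffices for all warped products in all space forms
(Theorem \ref{warped}). Nothing is assumed about the warping functions, and the
restriction $2p<n$ disappears: the second result applies up to codimension
$n-2$. The condition $\nu_s<n-s$ is already known in another context, namely,
as a criterion for the first normal bundle to be parallel; see \cite{DT2}.

Both bounds are optimal. In Euclidean space, allowing equality for just one
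value $s\neq2$ makes either theorem false (Proposition \ref{sharp}), whereas
the inequality for $s=2$ can be omitted (Remark \ref{two}). For $c\neq0$ the
bound $n-s-1$ is optimal even among Riemannian products
(Example \ref{torus}).

\section{Preliminaries}

All manifolds are connected and have positive dimension. Given Riemannian
manifolds $(M_i,g_i)$, $0\le i\le k$, and positive functions
$\rho_1,\ldots,\rho_k\in C^\infty(M_0)$, the \emph{warped product}
\begin{equation}\label{wp}
M^n=M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k
\end{equation}
is the product manifold with the metric $g_0+\sum_i\rho_i^2g_i$. After
rescaling the $g_i$ by constants, we may assume that all the $\rho_i$ equal $1$
at some point. We regard each $TM_i$ as a subbundle of $TM$.

Let $\Q_c^m$ be the complete simply connected space form of curvature $c$.
A \emph{warped product representation} of $\Q_c^m$ is an isometry
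$$
\Psi\colon N_0\times_{\sigma_1}N_1\times\cdots\times_{\sigma_k}N_k\to\Q_c^m
$$
onto an open subset, where $N_0$ is open in a totally geodesic submanifold of
$\Q_c^m$ and $N_1,\ldots,N_k$ are complete spherical submanifolds. These maps
are described explicitly in \cite{N}. An isometric immersion
$f\colon M^n\to\Q_c^m$ of (\ref{wp}) is a \emph{warped product of isometric
immersions} if
$$
f=\Psi\circ(f_0\times\cdots\times f_k)
$$
for such a $\Psi$ and isometric immersions $f_i\colon M_i\to N_i$ with
$\rho_i=\sigma_i\circ f_0$ for $i\geq1$. The second fundamental form $\alpha$
of $f$ is \emph{adapted} if $\alpha(TM_i,TM_j)=0$ whenever $i\neq j$.

Part $(i)$ of the next result is due to Moore \cite{M1} and part $(ii)$ to
N\"olker \cite{N}. In both parts the converse is immediate.

\begin{proposition}\label{nolker}
Let $f\colon M^n\to\Q_c^{n+p}$ be an isometric immersion of (\ref{wp}) with
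adapted second fundamental form.
\begin{itemize}
\item[(i)] If $c=0$ and $M^n$ is a Riemannian product, then $f$ is a product
of isometric immersions of the factors into the factors of an orthogonal
decomposition of $\R^{n+p}$.
\item[(ii)] In general, $f$ is a warped product of isometric immersions.
\end{itemize}
\end{proposition}

We use the Gauss equation in the following form; compare with \cite{DT1}.

\begin{proposition}\label{gauss}
Let $f\colon L\times_\rho P\to\Q_c^{n+p}$ be an isometric immersion. If
$X\in TL$, $Y\in TP$ and $A,B$ are any tangent vectors, then
$$
\<\alpha(X,A),\alpha(Y,B)\>-\<\alpha(X,Y),\alpha(A,B)\>=h(X,A)\<Y,B\>,
$$
where $h$ is the pull-back of the form $-\rho^{-1}\Hess\rho-c\<\,,\,\>$ on $L$.
\end{proposition}

\proof By the Gauss equation, the left hand side equals
$$
\<R(X,B)Y,A\>-c\<X,A\>\<Y,B\>.
$$
The curvature tensor of a warped product satisfies $R(X,B)Y=0$ for $B\in TL$,
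and $R(X,B)Y=-\rho^{-1}\<Y,B\>\nabla_X\grad\rho$ for $B\in TP$.\qed

\section{The main lemma}

Let $V$ be a real vector space of dimension $n$, let $W$ be a Euclidean vector
space of dimension $p$, and let $\beta\colon V\times V\to W$ be a symmetric
bilinear form. For a subspace $U\subset W$, write $\beta_U$ for the
$U$-component of $\beta$ and set
$$
\mathcal N(\beta_U)=\{a\in V:\beta_U(a,b)=0\;\mbox{for all}\;b\in V\}.
$$
The $s$-\emph{nullity} $\nu_s$ of $\beta$, $1\le s\le p$, is the largest
dimension of $\mathcal N(\beta_U)$ among subspaces $U$ of dimension $s$. For
subspaces $E,F\subset V$, we denote by $\beta(E,F)$ the span of the vectors
$\beta(x,u)$ with $x\in E$ and $u\in F$.

Throughout this section $V=V_1\oplus V_2$, and $h_1,h_2$ are real valued
symmetric bilinear forms on $V$ with $h_1(V_2,V)=0=h_2(V_1,V)$. We assume that
\begin{equation}\label{H}
\<\beta(x,a),\beta(u,b)\>-\<\beta(x,u),\beta(a,b)\>=h_1(x,a)h_2(u,b)
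\end{equation}
for all $x\in V_1$, $u\in V_2$ and $a,b\in V$. Put $\epsilon=0$ if $h_1=0$ and
$\epsilon=1$ otherwise.

\begin{lemma}\label{main}
If $\nu_s<n-s-\epsilon$ for all $1\le s\le p$, then $\beta(V_1,V_2)=0$.
\end{lemma}

The proof consists in estimating the rank of one bilinear form. Regard
$\beta,h_1,h_2$ as linear maps on $V\otimes V$, and define
$T\colon(V_1\otimes V)\times(V_2\otimes V)\to\R$ by
\begin{equation}\label{T}
T(\theta,\tau)=\<\beta(\theta),\beta(\tau)\>-h_1(\theta)h_2(\tau).
\end{equation}
Then (\ref{H}) reads
\begin{equation}\label{T2}
T(x\otimes a,u\otimes b)=\<\beta(x,u),\beta(a,b)\>.
\end{equation}
We will put $T$ in block triangular form and show that a diagonal block of
small rank produces a large $s$-nullity.

Call a pair $(E,F)$ of nonzero subspaces $E\subset V_1$ and $F\subset V_2$
\emph{nonsingular} if $\beta(x,u)\neq0$ for all nonzero $x\in E$ and $u\in F$.
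The first step is Hopf's bound \cite{H} for complex bilinear maps, combined
with a conjugation argument that is familiar from the theory of states with
positive partial transpose; see \cite{ChD}. Related rank bounds for flat
bilinear forms appear, for other purposes, in \cite{I}.

\begin{lemma}\label{hopf}
If $(E,F)$ is nonsingular, then $\dim\beta(E,F)\ge\dim E+\dim F-1$.
\end{lemma}

\proof For $x,y\in V_1$ and $u,v\in V_2$, equation (\ref{H}) with $a=v$ and
$b=y$ gives $\<\beta(x,v),\beta(y,u)\>=\<\beta(x,u),\beta(y,v)\>$. Hence the
complex bilinear extension of $\beta$ satisfies
$$
\|\beta(x+iy,u+iv)\|^2
=\|\beta(x,u)\|^2+\|\beta(x,v)\|^2+\|\beta(y,u)\|^2+\|\beta(y,v)\|^2
$$
for the Hermitian norm. Thus the kernel of $\beta$ on $E_\C\otimes_\C F_\C$
contains no nonzero decomposable tensor. Its projectivization therefore misses
the Segre variety, which has dimension $\dim E+\dim F-2$. So its codimension,
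which is $\dim\beta(E,F)$, exceeds that number.\qed

Set
$$
D_1=\{x\in V_1:\beta(x,V_2)=0\}\quad\mbox{and}\quad
D_2=\{u\in V_2:\beta(V_1,u)=0\}.
$$

\begin{lemma}\label{triangular}
If $\beta(V_1,V_2)\neq0$, then there are decompositions
$$
V_1=D_1\oplus E_1\oplus\cdots\oplus E_r,\qquad
V_2=D_2\oplus F_1\oplus\cdots\oplus F_r,\qquad r\ge1,
$$
such that each pair $(E_i,F_i)$ is nonsingular and $\beta(E_i,F_j)=0$ for
$i<j$.
\end{lemma}

\proof For subspaces $X\subset V_1$ and $Y\subset V_2$, write
$$
X^\circ=\{u\in V_2:\beta(X,u)=0\},\qquad Y^\circ=\{x\in V_1:\beta(x,Y)=0\}.
$$
We construct subspaces with $X_i^\circ=Y_i$ and $Y_i^\circ=X_i$, starting from
$X_0=D_1$ and $Y_0=V_2$. If $X_{i-1}\neq V_1$, choose
$x_i\in V_1\setminus X_{i-1}$ for which
$$
Y_i=\{u\in Y_{i-1}:\beta(x_i,u)=0\}
$$
has the largest possible dimension, and put $X_i=Y_i^\circ$. Since
$Y_i=(X_{i-1}+\R x_i)^\circ$, we have $X_i^\circ=Y_i$. Both inclusions
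$X_{i-1}\subset X_i$ and $Y_i\subset Y_{i-1}$ are strict. Hence the process
ends with $X_r=V_1$ and $Y_r=D_2$ for some $r\geq1$.

Choose complements $X_i=X_{i-1}\oplus E_i$ and $Y_{i-1}=Y_i\oplus F_i$. If
$i<j$ then $F_j\subset Y_i$, and so $\beta(E_i,F_j)=0$. If $0\neq x\in E_i$,
the kernel of $\beta(x,\cdot)$ on $Y_{i-1}$ contains $Y_i$. It equals $Y_i$ by
the choice of $x_i$, and thus $(E_i,F_i)$ is nonsingular.\qed

Let $T_{E,F}$ be the restriction of $T$ to $(E\otimes V)\times(F\otimes V)$.
The next lemma is the central step. The use of a vector of maximal rank in its
proof goes back to Moore \cite{M2}, and is also the starting point in
\cite{DV}.

\begin{lemma}\label{block}
Let $(E,F)$ be a nonsingular pair such that
$\rank T_{E,F}<\dim E+\dim F$. Then $S=\beta(E,F)$ has dimension
$s=\dim E+\dim F-1$, and
$$
\dim\mathcal N(\beta_S)\ge n-s.
$$
\end{lemma}

\proof Write $\gamma=\beta_S$ and $s=\dim S$. For $\tau\in F\otimes E$ we have
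$h_2(\tau)=0$, and so $T(\theta,\tau)=\<\gamma(\theta),\beta(\tau)\>$. Hence
the left kernel of $T$ on $(E\otimes V)\times(F\otimes E)$ is
$$
K=\{\theta\in E\otimes V:\gamma(\theta)=0\}.
$$
It has codimension $s$ and contains the left kernel of $T_{E,F}$. Using Lemma
\ref{hopf}, we obtain
$$
\dim E+\dim F-1\le s\le\rank T_{E,F}\le\dim E+\dim F-1.
$$
Therefore equality holds throughout, and $K$ is the left kernel of $T_{E,F}$.

Given $\theta\in E\otimes V$, choose $\theta'\in E\otimes F$ with
$\beta(\theta')=\gamma(\theta)$. Then $\theta-\theta'\in K$ and
$h_1(\theta')=0$. Thus
$$
T(\theta,\tau)=T(\theta',\tau)=\<\gamma(\theta),\gamma(\tau)\>
\quad\mbox{for all}\;\;\tau\in F\otimes V.
$$
Comparing with (\ref{T2}) gives
\begin{equation}\label{G}
\<\gamma(x,a),\gamma(u,b)\>=\<\gamma(x,u),\gamma(a,b)\>
\end{equation}
for all $x\in E$, $u\in F$ and $a,b\in V$. In particular, the left hand side is
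symmetric in $a$ and $b$.

Fix $x_0\in E$ such that $\gamma(x_0,\cdot)\colon V\to S$ has maximal rank, and
notice that $x_0\neq0$. The kernel of this map has dimension at least $n-s$.
So it suffices to prove that any $z\in V$ with $\gamma(x_0,z)=0$ belongs to
$\mathcal N(\gamma)$.

We first show that
\begin{equation}\label{in}
\gamma(E,z)\subset\gamma(x_0,V).
\end{equation}
Let $\gamma(x_0,a_1),\ldots,\gamma(x_0,a_q)$ be a basis of $\gamma(x_0,V)$ and
let $x\in E$. For $t\neq0$, the $q+1$ vectors
$$
\gamma(x_0+tx,a_1),\ldots,\gamma(x_0+tx,a_q),\quad
\gamma(x,z)=t^{-1}\gamma(x_0+tx,z)
$$
are linearly dependent by the choice of $x_0$. Letting $t\to0$ gives
(\ref{in}).

On the other hand, for $u\in F$ and $a\in V$ we have from (\ref{G}) that
$$
\<\gamma(x_0,a),\gamma(u,z)\>=\<\gamma(x_0,z),\gamma(u,a)\>=0.
$$
Together with (\ref{in}), this shows that $\gamma(E,z)\perp\gamma(F,z)$.

Now consider $E'=\{x\in E:\gamma(x,z)=0\}$, which is nonzero because it
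contains $x_0$. For $x\in E'$, $u\in F$ and $b\in V$, equation (\ref{G}) yields
$$
\<\gamma(x,u),\gamma(z,b)\>=\<\gamma(x,z),\gamma(u,b)\>=0.
$$
Consequently, the three subspaces
$$
\beta(E',F),\qquad\gamma(E,z),\qquad\gamma(F,z)
$$
of $S$ are mutually orthogonal. The first has dimension at least
$\dim E'+\dim F-1$ by Lemma \ref{hopf}, and the second has dimension
$\dim E-\dim E'$. These two numbers add up to $s$, and hence $\gamma(F,z)=0$.
A last application of (\ref{G}) gives
$$
\<\gamma(x,u),\gamma(a,z)\>=\<\gamma(x,a),\gamma(u,z)\>=0
$$
for all $x\in E$, $u\in F$ and $a\in V$. Since the vectors $\gamma(x,u)$ span
$S$, we conclude that $z\in\mathcal N(\gamma)$.\qed

\noindent{\it Proof of Lemma \ref{main}: } Suppose that $\beta(V_1,V_2)\neq0$
and take the decompositions of Lemma \ref{triangular}. Since $\nu_s<n-s$ for
all $s$, Lemma \ref{block} gives
$\rank T_{E_i,F_i}\ge\dim E_i+\dim F_i$ for every $i$. By (\ref{T2}), the form
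$T$ vanishes on $(E_i\otimes V)\times(F_j\otimes V)$ if $i<j$. The rank of a
block triangular matrix is at least the sum of the ranks of its diagonal
blocks. Hence
\begin{equation}\label{rankT}
\rank T\ge\ell,\quad\mbox{where}\quad\ell=n-\dim D_1-\dim D_2\ge2.
\end{equation}

Set $Z_j=\beta(D_j,V)$, $Z=Z_1+Z_2$ and $U=Z^\perp$. Then
\begin{equation}\label{null}
D_1\oplus D_2\subset\mathcal N(\beta_U).
\end{equation}
By (\ref{T}), we have $T=T_U+Q$ where
$$
T_U(\theta,\tau)=\<\beta_U(\theta),\beta_U(\tau)\>,\qquad
Q(\theta,\tau)=\<\beta_Z(\theta),\beta_Z(\tau)\>-h_1(\theta)h_2(\tau).
$$

We claim that $\rank Q\le\epsilon$. The linear form $Q(\theta,\cdot)$ depends
only on the image of $\theta$ under
$$
\Theta\colon V_1\otimes V\to Z\oplus\R,\qquad
\Theta(\theta)=(\beta_Z(\theta),h_1(\theta)).
$$
By (\ref{T2}), we have $T(\theta,\tau)=0$ for all $\tau\in D_2\otimes V$. Thus,
if $h_1(\theta)=0$ then $\beta_Z(\theta)$ lies in $Z\cap Z_2^\perp$, whose
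dimension is $\dim Z-\dim Z_2\le\dim Z_1$. It follows that
$$
\dim\Theta(V_1\otimes V)\le\dim Z_1+\epsilon.
$$
For $\theta\in D_1\otimes V$, both $T(\theta,\cdot)$ and $T_U(\theta,\cdot)$
vanish by (\ref{T2}) and (\ref{null}), and hence so does $Q(\theta,\cdot)$.
Therefore $Q$ factors through $\Theta(V_1\otimes V)/\Theta(D_1\otimes V)$.
Since $\Theta(D_1\otimes V)$ projects onto $Z_1$, this quotient has dimension
at most $\epsilon$, and the claim follows.

The claim and (\ref{rankT}) give
$s=\dim U\ge\rank T_U\ge\ell-\epsilon\ge1$. We obtain from (\ref{null}) that
$$
\nu_s\ge n-\ell\ge n-s-\epsilon,
$$
which is a contradiction.\qed

\section{The results}

By the $s$-nullity of an isometric immersion at a point we mean that of its
second fundamental form there. We begin with Riemannian products in Euclidean
space.

\begin{theorem}\label{product}
Let $f\colon M^n=M_1\times\cdots\times M_k\to\R^{n+p}$ be an isometric
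immersion of a Riemannian product. Assume that at every point
$$
\nu_s<n-s\quad\mbox{for all}\quad1\le s\le p.
$$
Then $f=f_1\times\cdots\times f_k$ is a product of isometric immersions.
\end{theorem}

\proof Fix a point and an index $i$, and let $V_2$ be the tangent space of
$M_i$ and $V_1$ its orthogonal complement. By Proposition \ref{gauss} with
$\rho=1$ and $c=0$, the second fundamental form satisfies (\ref{H}) with
$h_1=h_2=0$. Lemma \ref{main} gives $\alpha(V_1,V_2)=0$. Thus $\alpha$ is
adapted, and part $(i)$ of Proposition \ref{nolker} applies.\qed

Next we treat warped products. The warping functions are arbitrary, so the
statement includes Riemannian products in spheres and hyperbolic spaces.

\begin{theorem}\label{warped}
Let $f\colon M^n=M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k
\to\Q_c^{n+p}$ be an isometric immersion. Assume that at every point
$$
\nu_s<n-s-1\quad\mbox{for all}\quad1\le s\le p.
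$$
Then $f$ is a warped product of isometric immersions.
\end{theorem}

\proof For each $1\le i\le k$ we can write $M^n=L_i\times_{\rho_i}M_i$, where
$L_i$ is the warped product of the remaining factors and $\rho_i$ is regarded
as a function on $L_i$. At a given point, let $V_1$ and $V_2$ be the tangent
spaces of $L_i$ and $M_i$. By Proposition \ref{gauss}, equation (\ref{H}) holds
with $h_1=h$ and with $h_2$ the metric of $V_2$ extended by zero. Lemma
\ref{main} gives $\alpha(TL_i,TM_i)=0$. Since $i\geq1$ is arbitrary, $\alpha$
is adapted, and part $(ii)$ of Proposition \ref{nolker} applies.\qed

We turn to the optimality of the bounds. Write $\kappa_s=n-\nu_s$ and
$\kappa_0=0$. Thus $\kappa_s$ is the least dimension of
$$
A_UV=\spa\{A_\xi a:\xi\in U,\;a\in V\}
$$
among normal subspaces $U$ of dimension $s$, where $V$ is the tangent space and
$A_\xi$ is the shape operator. The assumptions of the two theorems read
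$\kappa_s>s$ and $\kappa_s>s+1$, respectively.

\begin{example}\label{ex0}{\em
For each positive integer $m\neq2$, there is a Euclidean isometric immersion of
a Riemannian product in codimension $m$ whose second fundamental form is
nowhere adapted, and such that
$$
\kappa_m=m\quad\mbox{and}\quad\kappa_s>s\;\;\mbox{for}\;\;1\le s<m.
$$

For $m=1$, take the cylinder $(t,\theta)\mapsto(e^{i(t+\theta)},t-\theta)$ in
$\C\times\R$. For $m\ge3$, take the well-known Lagrangian immersion
$$
f\colon\R\times\Sf^{m-1}\to\C^m,\qquad f(t,x)=e^{it}x.
$$
Its normal space is $if_*V$, and $\alpha(a,b)=if_*(a\cdot b)$. Here the dot is
the commutative product on $V$ with unit $e=\partial_t$ such that
$u\cdot v=\<u,v\>e$ for $u,v$ tangent to the sphere. In particular,
$\alpha(e,u)\neq0$ for $u\neq0$.

Since $\<a\cdot b,w\>$ is symmetric in its three arguments, for $U=if_*P$ we
have $A_UV=\spa(P\cdot V)\supset P$. Equality holds only if $P$ is an ideal. So
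it suffices to check that an ideal containing a nonzero element $\lambda e+u$
contains $e$. If $\lambda=0$, this follows from $u\cdot u=\|u\|^2e$. Otherwise,
take a unit vector $v\perp u$ tangent to the sphere and use
$((\lambda e+u)\cdot v)\cdot v=\lambda e$.}
\end{example}

\begin{example}\label{ex1}{\em
For each positive integer $m\neq2$, there is an isometric immersion
$M_0^m\times_\rho I\to\R^{2m+1}$, with $I$ an interval, whose second
fundamental form is nowhere adapted, and such that
$$
\kappa_m=m+1\quad\mbox{and}\quad\kappa_s>s+1\;\;\mbox{for}\;\;1\le s<m.
$$

Let $C$ be a symmetric trilinear form on $\R^m$, and define $C_w$ by
$\<C_wu,v\>=C(w,u,v)$. Set $\phi(x)=C(x,x,x)/6$ and
$G(x)=x+i\grad\phi(x)\in\C^m$. Euler's identity gives $\<iG,dG\>=d\phi$.
Therefore, the generalized helicoid
$$
f\colon\R^m\times\R\to\C^m\times\R,\qquad f(x,t)=(e^{it}G(x),\,t-\phi(x))
$$
induces the warped product metric $(\|dG\|^2+d\phi^2)+(1+\|G\|^2)dt^2$. At the
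origin, the normal space is $i\R^m$ and
$$
A_{iw}\partial_t=w,\qquad A_{iw}u=C_wu+\<w,u\>\partial_t
\quad\mbox{for}\;\;u,w\in\R^m.
$$
Hence $\alpha$ is not adapted there. Moreover, for $U=iP$ with $\dim P=s\geq1$,
the space $A_UV$ contains $P$ and is not contained in $\R^m$. Thus
$\dim A_UV\ge s+1$, and equality holds if and only if there is
$z_0\in P^\perp\subset\R^m$ such that
$$
C(w,u,z)=\<w,u\>\<z_0,z\>\quad\mbox{for all}\;\;w\in P,\;u\in\R^m,\;
z\in P^\perp.
$$
Let $l=m-s\ge1$. For fixed $P$, the forms $C$ with this property make up a
linear subspace of codimension
$$
l\left(\binom{s+1}{2}-1\right)+s\binom{l+1}{2}.
$$
This exceeds the dimension $sl$ of the Grassmannian unless $s=l=1$, and that
case is excluded because $m\neq2$. So for almost every $C$ the required
conditions hold at the origin. Since the $s$-nullities are upper
semicontinuous, they hold on a product neighborhood.}
\end{example}

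\begin{proposition}\label{sharp}
Let $1\le m\le p$ with $m\neq2$, let $n\ge3p$ and let $\epsilon\in\{0,1\}$.
There is an isometric immersion $M^n\to\R^{n+p}$, of a Riemannian product if
$\epsilon=0$ and of a warped product if $\epsilon=1$, whose second fundamental
form is nowhere adapted and such that at every point
$$
\nu_m=n-m-\epsilon\quad\mbox{and}\quad
\nu_s<n-s-\epsilon\;\;\mbox{for all}\;\;s\neq m.
$$
\end{proposition}

\proof Let $f$ be given by Example \ref{ex0} or Example \ref{ex1}, according as
$\epsilon=0$ or $\epsilon=1$. Take its product with $p-m$ copies of
$\Sf^3\subset\R^4$ and with the identity of a Euclidean space, so as to reach
dimension $n$. The new factors are absorbed into the first factor.

Let $U$ be a normal subspace of dimension $s$, and let $j$ be the dimension of
its projection to the normal space of the product of spheres. If $j=0$, then
$U$ is normal to $f$ and $A_UV$ is the same as for $f$. If $j\ge1$, then $U$
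meets the normal space of $f$ in dimension $s-j$, and its projection involves
at least $j$ of the spheres. The shape operators are block diagonal, so
$$
\dim A_UV\ge\kappa_{s-j}(f)+3j\ge s+2j>s+\epsilon.
$$
The statement now follows from the properties of $f$.\qed

\begin{example}\label{torus}{\em
Let $c\neq0$ and $n\geq2$, and view $\Q_c^{2n-1}$ as the standard quadric in
Euclidean or Lorentzian space of dimension $2n$. Let
$$
f\colon\R^n\to\Q_c^{2n-1},\qquad f=f_1(t_1)+\cdots+f_n(t_n),
$$
where the $f_j$ are unit speed circles centered at the origin in mutually
orthogonal planes, one of them being replaced by a hyperbola if $c<0$. The
nonzero constants $r_j=\<f_j,f_j\>$ satisfy $\sum r_j=1/c$. We have
$$
\alpha(\partial_i,\partial_j)=\delta_{ij}\eta_j,\qquad\eta_j=cf-f_j/r_j.
$$
The $\eta_j$ span the normal space, and their only linear relation is
$\sum r_j\eta_j=0$. So any $n-1$ of them are linearly independent. Since
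$\mathcal N(\alpha_U)$ is spanned by the $\partial_j$ with $\eta_j\perp U$, it
follows that $\nu_s=n-s-1$ for all $1\le s\le n-1$.

Now write $\R^n$ as the Riemannian product of the line spanned by
$\partial_1+\partial_2$ and its orthogonal complement. Then $\alpha$ is not
adapted, because
$\alpha(\partial_1+\partial_2,\partial_1-\partial_2)=\eta_1-\eta_2\neq0$.
Thus, for $c\neq0$ the bound in Theorem \ref{warped} cannot be relaxed to that
of Theorem \ref{product}, even for Riemannian products.}
\end{example}

\begin{remark}\label{two}{\em
The value $2$ is missing from Proposition \ref{sharp} because both theorems
remain true without the inequality for $s=2$.

In Theorem \ref{warped} it follows from the inequality for $s=1$. In fact, a
pencil of real symmetric $3\times3$ matrices has a singular member, and so
$\nu_2\ge n-3$ implies $\nu_1\ge n-2$.

As for Theorem \ref{product}, suppose that the proof of Lemma \ref{main} with
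$\epsilon=0$ reaches its contradiction through a plane $\Pi\subset W$. This is
either the space $S$ of Lemma \ref{block} or the space $U$ in (\ref{null}). In
both cases $V/\mathcal N(\beta_\Pi)$ is spanned by the classes of two vectors
$x\in V_1$ and $u\in V_2$ such that
$$
\<\beta_\Pi(x,x),\beta_\Pi(u,u)\>=\|\beta_\Pi(x,u)\|^2.
$$
In the first case, $E$ and $F$ inject into that quotient and one of them is a
plane, so this follows from (\ref{G}). In the second, it follows from $\ell=2$,
$T=T_U$ and (\ref{T2}). Therefore, the quadratic form
$$
\xi\in\Pi\mapsto\<\beta(x,x),\xi\>\<\beta(u,u),\xi\>-\<\beta(x,u),\xi\>^2
$$
is traceless and vanishes at some $\xi\neq0$. Then $\<\beta(\cdot,\cdot),\xi\>$
has rank at most one, and so $\nu_1\ge n-1$.}
\end{remark}

Theorem \ref{warped} also strengthens the result of \cite{DV} on warped
products of hypersurfaces. Besides the weaker bound, the warping functions may
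now be constant, and the curvature assumption is needed only on each factor as
a whole. One-dimensional manifolds count as having constant curvature.

\begin{theorem}\label{hyper}
Let $f\colon M^n=M_0\times_{\rho_1}M_1\times\cdots\times_{\rho_k}M_k
\to\Q_c^{n+k+1}$ be an isometric immersion such that $\nu_s<n-s-1$ for
$1\le s\le k+1$ at every point. If no factor has constant sectional curvature,
then $f$ is a warped product of hypersurfaces.
\end{theorem}

\proof By Theorem \ref{warped}, we have
$f=\Psi\circ(f_0\times\cdots\times f_k)$, and the codimensions of the $k+1$
immersions $f_i\colon M_i\to N_i$ add up to $k+1$. Each $N_i$ has constant
sectional curvature, so none of these codimensions is zero.\qed

\begin{remark}{\em
The assumption of Theorem \ref{warped} implies that $p\le n-2$, and it can be
satisfied when $p=n-2$. Place a small piece of the submanifold of Example
\ref{ex1} in an open half-space of $\R^{2m+1}$ whose unit normal is nowhere
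tangent to it, and rotate it in $\R^{2m+2}$ about the boundary hyperplane. The
result is a warped product with $n=m+2$ and $p=m$. The rotation adds to the
second fundamental form a nonzero diagonal term in the new direction. Hence
$\kappa_m=m+2$, and still $\kappa_s>s+1$ for $s<m$.}
\end{remark}

\end{document}
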